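\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}

\begin{document}

\title{Non-uniqueness of equilibrium for a first-price auction\\ with affiliated private values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a first-price auction with three risk-neutral bidders and affiliated private values can have arbitrarily many equilibria. The values have a smooth positive density on the unit cube, the strategies are continuous and strictly increasing, nobody bids above her value, and the multiplicity survives perturbation of the density. The equilibria are found as the points at which a curve of initial data meets an unordered surface, a local carrying simplex for the first-order conditions.
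\end{abstract}

\section*{Introduction}

In a first-price auction the highest bidder receives the object and pays her bid. The standard description of positively dependent values is the affiliated model of Milgrom and Weber \cite{MW}. In this model an equilibrium in monotone strategies exists for any number of asymmetric bidders (Reny and Zamir \cite{RZ}). Our subject is whether that equilibrium is unique. The question matters in applications, since the asymmetric affiliated private value model is fitted to bidding data \cite{CPV}, and predictions made with a fitted model depend on which equilibrium is played.

Uniqueness is known, under various regularity conditions, in three main situations. The first is that of \emph{independent} values, treated by Lebrun \cite{L99,L06} and Maskin and Riley \cite{MR}, and for discrete distributions by Shen, Wang and Zuo \cite{SWZ}. The second is that of \emph{two} bidders with affiliated signals, treated in the presence of a reserve price by Lizzeri and Persico \cite{LP}. The third is that of \emph{symmetric} bidders with affiliated signals, treated by McAdams \cite{McA}. These theorems leave open the case of three or more asymmetric bidders with affiliated values, for which we know of neither a general proof nor a counterexample. The additional equilibria found by Kaplan and Zamir \cite{KZ} are of another kind, as they require bids above value. Recent work on correlated priors \cite{FGHK,CCCPS} addresses the complexity of finding an equilibrium.

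We answer the question in the negative. For every $m$ there is an open set of affiliated densities on $[0,1]^3$, containing positive polynomials, for which the auction has at least $m$ equilibria in continuous, strictly increasing strategies without overbidding (Theorem~\ref{thm:main}). These equilibria have different maximal bids. They therefore differ in the distribution of the price and in the payoffs of bidders with high values.

The method comes from the theory of competing species. There the carrying simplex, discovered by Hirsch \cite{H}, is an unordered hypersurface which separates two kinds of backward behaviour. Mierczy\'nski and Baigent \cite{MB} obtain it by squeezing it, in radial coordinates, between an increasing and a decreasing sequence of graphs. The two limits agree because ordered backward orbits move apart in the Harnack metric. We apply their argument to the first-order conditions of the auction at low bids, with the bid in the role of time. It shows that the solutions near the diagonal which can be continued down to the bid zero fill an unordered surface $\Sigma$. The solutions which satisfy the boundary condition at the top form a curve, parametrised by the maximal bid, and every intersection of this curve with $\Sigma$ is an equilibrium.

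An ordered curve meets an unordered surface at most once. The new part of the paper is a construction in which affiliation among three bidders reverses the order along the curve. By interpolating between preservation and reversal we reach a critical case, and a further small correlation then makes the curve oscillate about $\Sigma$. Three devices are taken from auction theory: shooting from the maximal bid \cite{MMRS}, viewing the lowest bid as a saddle point \cite{FG}, and recovering values from a prescribed distribution of bids \cite{GPV,CPV}.

Section~\ref{sec:notation} sets up the model and its differential equation. Section~\ref{sec:main} contains the theorem and its proof. The carrying simplex is built in Subsection~\ref{sub:simplex}, the densities in Subsection~\ref{sub:diagonal}, the reversal in Subsection~\ref{sub:reversal} and the oscillation in Subsection~\ref{sub:oscillation}. These are combined in Subsection~\ref{sub:back}. Section~\ref{sec:other} deals with other numbers of bidders.

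\section{Notation and definitions}\label{sec:notation}

The letters $i,j,k$ denote distinct elements of $\{1,2,3\}$. We put $\one=(1,1,1)$, and $J$ is the $3\times3$ matrix of ones. The Euclidean norm and its operator norm are written $\norm{\cdot}$. For $y\in\RR^3$ let $\bar y=\frac13\,\one\cdot y$ and $y^\perp=y-\bar y\one$.

We write $x\le y$ if $x_i\le y_i$ for all $i$, $x<y$ if in addition $x\ne y$, and $x\ll y$ if $x_i<y_i$ for all $i$. A set is \emph{unordered} if it contains no pair $x<y$. The \emph{Harnack distance} between $x,\hat x\gg0$ is
\[
1-\min_i\min\{x_i/\hat x_i,\ \hat x_i/x_i\}.
\]

A nonnegative function $f$ on a box is \emph{affiliated} if $f(t\vee t')f(t\wedge t')\ge f(t)f(t')$ for all $t,t'$. For positive $f$ of class $C^2$ this means $\partial_i\partial_j\log f\ge0$ for $i\ne j$. Products of affiliated functions are affiliated, and so is the integral of an affiliated function with respect to some of its variables \cite{KR}.

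It is convenient to label values by signals. Throughout, $T=3$ and $Q=[0,T]^3$.

\begin{definition}
A \emph{model} $(f,v)$ consists of a positive affiliated function $f\in C^1(Q)$ and functions $v_1,v_2,v_3\in C^1([0,T])$ with $v_i(0)=0$ and $v_i'>0$.
\end{definition}

The signals $(t_1,t_2,t_3)$ have density proportional to $f$. Bidder $i$ observes $t_i$ and submits a bid $b\ge0$. She receives $v_i(t_i)-b$ if she wins, and $0$ otherwise. An \emph{equilibrium} is a triple of bidding functions such that each bidder, at each of her signals, maximises her conditional expected payoff. Ties will have probability zero, so the rule for breaking them is immaterial.

Let $F(x)=\int_{0\le t\le x}f(t)\dd t$, $F_i=\partial_iF$ and $F_{ij}=\partial_i\partial_jF$. If $x_i(b)$ is the signal at which bidder $i$ bids $b$, the first-order conditions read
\begin{equation}\label{eq:foc}
\sum_{j\ne i}F_{ij}(x)\,x_j'=\frac{F_i(x)}{v_i(x_i)-b},\qquad i=1,2,3.
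\end{equation}
The matrix on the left has determinant $2F_{12}F_{13}F_{23}$. Hence \eqref{eq:foc} defines a $C^1$ vector field wherever $x\gg0$ and $v_i(x_i)>b$ for all $i$. A solution in this region is \emph{regular} if $x'\gg0$.

The following sufficiency argument is standard.

\begin{lemma}\label{lm:verify}
Let $x$ be a regular solution on $(0,b^*]$ with $x(0+)=0$ and $x(b^*)=T\one$. Then the functions $x_i^{-1}$ form an equilibrium.
\end{lemma}

\begin{proof}
The signal $0$ has value $0$, and the bid $0$ is optimal for it. Let $t>0$. Bids above $b^*$ are worse than $b^*$. The payoff from $b\in[0,b^*]$ is a positive multiple of $(v_i(t)-b)F_i(t,x_{-i}(b))$. Where this is positive, its logarithmic derivative in $b$ equals
\[
\sum_{j\ne i}\frac{F_{ij}}{F_i}(t,x_{-i}(b))\,x_j'(b)-\frac1{v_i(t)-b}.
\]
The function $F_i$ is the integral of the product of $f$ with the indicators of $\{t_j\le x_j\}$ and $\{t_k\le x_k\}$, so it is affiliated. Thus $F_{ij}/F_i$ is nondecreasing in the $i$th variable. The displayed expression is therefore strictly increasing in $t$, and it vanishes at $t=x_i(b)$. So it is positive for $b<x_i^{-1}(t)$ and negative for $b>x_i^{-1}(t)$. Since the bid $x_i^{-1}(t)$ gives a positive payoff, it is optimal.
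\end{proof}

We call such an equilibrium \emph{regular}, and $b^*$ its \emph{maximal bid}. Its strategies are continuous and strictly increasing. At positive signals they are continuously differentiable and lie strictly below the value.

\begin{example}
In the \emph{uniform model} $f\equiv1$ and $v_i(t)=3t/2$. System \eqref{eq:foc} becomes $\sum_{j\ne i}x_j'/x_j=(\frac32x_i-b)^{-1}$, and the diagonal $x(b)=b\one$ is a solution.
\end{example}

\section{Existence of multiple equilibria}\label{sec:main}

We shall construct models which are uniform at low signals and in which many solutions of \eqref{eq:foc} stay within a small distance, of order $\delta$, from the diagonal. After magnification by $1/\delta$ these solutions obey a limit equation whose coefficients we can prescribe. Most of the work is done on that equation.

In the statement below signals are identified with values.

\begin{theorem}\label{thm:main}
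For every $m\ge1$ there are a positive affiliated probability density $g_0\in C^\infty([0,1]^3)$ and a neighbourhood $\mathcal U$ of $g_0$ in $C^1([0,1]^3)$ with the following property. If the private values of three risk-neutral bidders have an affiliated density $g\in\mathcal U$, then the first-price auction has at least $m$ regular equilibria with pairwise different maximal bids.

In particular, there is a nonempty $C^2$-open set of probability densities, all of them affiliated, for which this conclusion holds.
\end{theorem}

\subsection{Construction of the carrying simplex}\label{sub:simplex}

For $0<b\le\frac14$ put $y_i=\log(x_i/b)$ and $s=-\log b$, so that $s$ increases as the bid falls. Rays in the $x$-space become lines parallel to $\one$. System \eqref{eq:foc} takes the form
\[
\frac{\mathrm dy}{\mathrm ds}=Y(b,y),\qquad Y_i=1-\frac{b\,x_i'}{x_i}.
\]
In the uniform model $Y_i=1+w(y_i)-\frac12\sum_{l}w(y_l)$, where $w(z)=(\frac32e^z-1)^{-1}$. As $w(0)=2$ and $w'(0)=-6$, this field vanishes at $0$ and has derivative
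\[
L=3J-6I
\]
there. The matrix $L$ has eigenvalue $3$ on $\one$ and $-6$ on $\one^\perp$.

Let $Z=\{y:|\bar y|\le\rho,\ \norm{y^\perp}\le\rho\}$, where $\rho\in(0,\frac1{20})$ is fixed so small that $\norm{\DD_yY-L}<\frac12$ on $Z$ in the uniform model. The faces $\bar y=\rho$ and $\bar y=-\rho$ are the \emph{upper} and \emph{lower lids} of $Z$. We call a model \emph{nearly uniform} if $v_i(t)=3t/2$ on $[0,1]$ and
\begin{equation}\label{eq:near}
\sup_{b\le1/4,\ y\in Z}\norm{\DD_yY(b,y)-L}<\tfrac12,\qquad \sup_{b\le1/4}\norm{Y(b,0)}<\rho .
\end{equation}

This property is open with respect to $f\in C^1(Q)$. Indeed, with $x=bu$, system \eqref{eq:foc} reads
\[
\sum_{j\ne i}b^{-1}F_{ij}(bu)\,x_j'=\frac{b^{-2}F_i(bu)}{\frac32u_i-1},
\]
and the functions
\[
b^{-1}F_{12}(bu)=\int_0^{u_3}f(bu_1,bu_2,bz)\dd z,\qquad
b^{-2}F_1(bu)=\int_0^{u_2}\!\!\int_0^{u_3}f(bu_1,bz,bz')\dd z'\dd z,
\]
and their analogues, depend continuously on $f$ as $C^1$ functions of $u$, uniformly in $b$.

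Fix $b_0\in(0,\frac14]$. The \emph{orbit} of $y\in Z$ is the solution starting from $y$ at $b=b_0$, followed for increasing $s$ until it meets a lid. We call $y$ \emph{high} if its orbit meets the upper lid, and \emph{low} if it meets the lower lid. Let $\Sigma$ be the set of all remaining points of $Z$.

\begin{proposition}\label{prop:simplex}
For a nearly uniform model the following hold.
\begin{enumerate}
\item[\textup{(a)}] Being high and being low both persist under small changes of $y\in Z$ and of $f\in C^1(Q)$.
\item[\textup{(b)}] Each point of $\Sigma$ gives a regular solution of \eqref{eq:foc} on $(0,b_0]$ with $x(0+)=0$.
\item[\textup{(c)}] $\Sigma$ is unordered. If $y\in\Sigma$, then every $\hat y>y$ in $Z$ is high and every $\hat y<y$ in $Z$ is low.
\item[\textup{(d)}] $\Sigma=\{y\in Z:\bar y=R(y^\perp)\}$ for a continuous function $R$ with $|R|<\rho$.
\end{enumerate}
\end{proposition}

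\begin{proof}
On $Z$ we have $\norm y\le2\rho$, so $\norm{Y-Ly}\le2\rho$ by \eqref{eq:near}. Where $\norm{y^\perp}=\rho$, the derivative of $\norm{y^\perp}$ is at most $-6\rho+2\rho<0$. On the lids the derivative of $|\bar y|$ is at least $3\rho-2\rho/\sqrt3>0$. Solutions therefore leave $Z$ only through the lids, and they cross them transversally. This gives (a).

Orbits of points of $\Sigma$ remain in $Z$ for all $s$. There $x_i\le be^{2\rho}$, $\frac32x_i>b$ and $Y_i\le14\rho<1$. This gives (b).

Let $y<\hat y$. While both orbits lie in the convex set $Z$, their difference $d$ solves $\mathrm dd/\mathrm ds=(L+E(s))d$ with $\norm{E(s)}<\frac12$. The off-diagonal entries of $L+E$ are positive, so $d>0$ is preserved. Consequently $\hat y$ is high if $y$ is high, and $y$ is low if $\hat y$ is low. Moreover $\norm d\le3\bar d$, whence
\[
\frac{\mathrm d\bar d}{\mathrm ds}\ge3\bar d-\frac{\norm d}{2\sqrt3}\ge2\bar d .
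\]
If both points were in $\Sigma$, the Harnack distance $1-\exp(-\max_id_i)$ between the corresponding solutions of \eqref{eq:foc} would tend to $1$. In $Z$ it is at most $1-e^{-4\rho}$. This proves (c).

For $z\perp\one$ with $\norm z\le\rho$, let $R_n(z)$ be the supremum of those $c$ for which the orbit of $z+c\one$ meets the lower lid within time $n$. Let $R^n(z)$ be the corresponding infimum for the upper lid. Then $R_n$ increases to a limit $R_*$ and $R^n$ decreases to a limit $R^*$. By the preservation of order and by (a), the point $z+c\one$ is low exactly when $c<R_*(z)$ and high exactly when $c>R^*(z)$. Thus $-\rho<R_*\le R^*<\rho$, and the points with $R_*(z)\le c\le R^*(z)$ lie in $\Sigma$. By (c), $R_*=R^*$. By (a), $R_*$ is lower and $R^*$ is upper semicontinuous, which proves (d).
\end{proof}

We refer to $\Sigma$ as the (local) \emph{carrying simplex} at the bid $b_0$.

\subsection{Dynamics near the diagonal}\label{sub:diagonal}

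Consider functions $v_i$, $\alpha_{ij}$ and $\alpha_0$ on $[0,T]$. In the densities constructed below, $\alpha_{ij}$ measures how strongly a rise in the signal of bidder $i$ indicates that $j$ is a close rival, and $\alpha_0$ measures a joint correlation of all three signals. We do not require $\alpha_{ij}=\alpha_{ji}$. The first two assumptions are:
\begin{enumerate}
\item[P1] the $v_i$ are Lipschitz and nondecreasing, $v_i(b)>b$ for $b>0$, and $v_1(T)=v_2(T)=v_3(T)$; the $\alpha_{ij}$ and $\alpha_0$ are bounded, measurable and nonnegative;
\item[P2] on $[0,1]$ we have $v_i(b)=3b/2$ and $\alpha_{ij}=\alpha_0=0$.
\end{enumerate}
Put
\[
\mu_i=\frac1{v_i-b},\qquad \gamma_i=v_i'\mu_i,\qquad \beta_{ij}=\alpha_{ij}+\alpha_{ji},
\]
so that $(\log\mu_i)'=\mu_i-\gamma_i$. Let $r_k$ be the solution of
\begin{equation}\label{eq:r}
r_k'=r_k\,(2\mu_k-\gamma_k-r_k+\alpha_0+\beta_{ij})
\end{equation}
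which equals $2/b$ on $(0,1]$. Since $1/r_k$ solves a linear equation with source term $1$, the function $r_k$ exists and is positive on $(0,T]$. The third assumption is that the $r_k$ satisfy the strict triangle inequalities:
\begin{enumerate}
\item[P3] $p_k:=\frac12(r_i+r_j-r_k)>0$ on $(0,T]$, for $k=1,2,3$.
\end{enumerate}

\begin{definition}
A \emph{profile} is a family $(v_i,\alpha_{ij},\alpha_0)$ satisfying P1--P3. It is \emph{smooth} if its members are of class $C^\infty$ and $v_i'>0$.

A \emph{modulation} of a smooth profile is a family of $C^\infty$ functions $A_{ij}(b,u)$ on $[0,T]\times\RR$ which are nonincreasing in $u$, vanish for $u$ larger than some constant, and satisfy
\[
A_{ij}(b,u)+A_{ji}(b,-u)=\beta_{ij}(b).
\]
\end{definition}

Note that $0\le A_{ij}\le\beta_{ij}$, with $A_{ij}=\beta_{ij}$ for large negative $u$.

We have $r_i=p_j+p_k$. Let $P$ be the stochastic matrix with $P_{ii}=0$ and $P_{ij}=p_j/r_i$. It is invertible: if $\sigma=P\xi$, then
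\begin{equation}\label{eq:inverse}
r_j\sigma_j+r_k\sigma_k-r_i\sigma_i=(r_j+r_k-r_i)\,\xi_i .
\end{equation}
The \emph{limit equation} for $\xi(b)\in\RR^3$ is
\begin{equation}\label{eq:limit}
\sigma_i'=-\mu_i\sigma_i+\gamma_i(\sigma_i-\xi_i)-\sum_{j\ne i}P_{ij}\,G_{ij}(b,\xi_i-\xi_j),\qquad \sigma=P\xi,
\end{equation}
where $G_{ij}(b,u)=\int_0^uA_{ij}(b,u')\dd u'$. On compact subintervals of $(0,T]$ it is globally Lipschitz in $\xi$. We denote by $\xi(b;a)$ its solution with $\xi(T;a)=a\one$.

\begin{proposition}\label{prop:realise}
Let a smooth profile and a modulation be given. For all small $\delta>0$ there is a model $(f^\delta,v^\delta)$ of class $C^\infty$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $f^\delta=1$ on $[0,1]^3$, $v_i^\delta(t)=3t/2$ on $[0,1]$, and $v_1^\delta(T)=v_2^\delta(T)=v_3^\delta(T)$.
\item[\textup{(b)}] Fix $b_0\in(0,1)$ and $a^*>0$. For small $\delta$ and all $a\in[0,a^*]$, the solution $x(b;a)$ of \eqref{eq:foc} with $x(T-\delta a;a)=T\one$ exists and is regular on $[b_0,T-\delta a]$. Moreover
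\[
x(b;a)=b\one+\delta\,\xi(b;a)+o(\delta)\qquad(\delta\to0)
\]
uniformly in $b$ and $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a Lipschitz density.} Define
\[
\theta_{ij}(b)=\int_0^b\beta_{ij},\qquad \theta_0(b)=\int_0^b\alpha_0,\qquad B_k(b)=\exp\int_1^bp_k,\qquad
\theta_k=\log B_k'-\theta_{ik}-\theta_{jk}-\theta_0 .
\]
On $(0,1]$ we have $p_k=1/b$ and $B_k=b$. So all the $\theta$'s are smooth and vanish on $[0,1]$. Let
\[
\log f^0(t)=\sum_i\theta_i(t_i)+\sum_{i<j}\theta_{ij}(t_i\wedge t_j)+\theta_0(t_1\wedge t_2\wedge t_3).
\]
In this step $f^0$, $F^0_i$ and $F^0_{ij}$ are evaluated at $b\one$. Integration in $t_k$ gives $F^0_{ij}=e^{\theta_i+\theta_j+\theta_{ij}}B_k$, hence $f^0/F^0_{ij}=p_k$. Put $\tilde\mu_i=(F^0_{ij}+F^0_{ik})/F^0_i$. On the set where $t_i$ is the largest coordinate, the density depends on $t_i$ only through the factor $e^{\theta_i(t_i)}$. Therefore
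\begin{equation}\label{eq:diag}
(\log F^0_i)'=\theta_i'+\tilde\mu_i,\qquad (\log F^0_{ij})'=\theta_i'+\theta_j'+\beta_{ij}+p_k .
\end{equation}
From $r_k=p_i+p_j$ we get $r_k/\tilde\mu_k=f^0F^0_k/(F^0_{ik}F^0_{jk})$, and \eqref{eq:diag} yields
\[
(\log(r_k/\tilde\mu_k))'=\tilde\mu_k-r_k+\alpha_0+\beta_{ij}.
\]
By \eqref{eq:r}, $\mu_k$ solves the same scalar equation. Both functions equal $2/b$ on $(0,1]$, so $\tilde\mu_k=\mu_k$. As $F^0_{ij}/F^0_{ik}=p_j/p_k$, it follows that
\begin{equation}\label{eq:P}
\frac{F^0_{ij}}{F^0_i}=\mu_iP_{ij},\qquad (\log P_{ij})'=\theta_j'+\beta_{ij}+p_k+\gamma_i-2\mu_i .
\end{equation}

\emph{Step 2: smoothing.} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put
\[
I_{ij}=\int_0^{t_i}A_{ij}\Bigl(z,\frac{z-t_j}\delta\Bigr)\dd z\quad(i<j),\qquad
I_0=\int_0^T\alpha_0(z)\prod_i\chi\Bigl(\frac{t_i-z}\delta\Bigr)\dd z,
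\]
\[
\log f^\delta=\sum_i\theta_i(t_i)+\sum_{i<j}I_{ij}+I_0 .
\]
The mixed second derivatives of every term are nonnegative. So $f^\delta$ is smooth, positive and affiliated. It equals $1$ on $[0,1]^3$, and $f^\delta=f^0+O(\delta)$ uniformly.

We have $\partial_iI_{ij}=A_{ij}(t_i,(t_i-t_j)/\delta)$. The substitution $z=t_j+\delta u$ gives
\[
\partial_jI_{ij}=-\int_{-t_j/\delta}^{(t_i-t_j)/\delta}(\partial_uA_{ij})(t_j+\delta u,u)\dd u
=A_{ji}\Bigl(t_j,\frac{t_j-t_i}\delta\Bigr)+O(\delta).
\]
Here we used that $\partial_uA_{ij}$ has bounded support, and that $A_{ij}(t_j,-t_j/\delta)=\beta_{ij}(t_j)$ for small $\delta$, both sides being zero if $t_j\le1$. Further, $\partial_iI_0$ is bounded uniformly in $\delta$ and vanishes if $t_j\wedge t_k\le t_i-\delta$. Thus $\nabla\log f^\delta$ is bounded uniformly in $\delta$, and there is a constant $C$ such that, for every ordering of the indices,
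\[
\partial_i\log f^\delta=\theta_i'(t_i)+A_{ij}\Bigl(t_i,\frac{t_i-t_j}\delta\Bigr)+O(\delta)\qquad\text{if }t_k\le t_i-C\delta .
\]
The middle term vanishes if also $t_j\le t_i-C\delta$.

From now on $F$ is the integral of $f^\delta$. Let $x=b\one+\delta\xi\in Q$, with $b\in[b_0,T]$ and $\xi$ in a bounded set. In the integrals defining $F_{ij}(x)$ and $F_i(x)$, the integration variables are at most $x_i-C\delta$ outside a set of measure $O(\delta)$. Hence, uniformly at such points,
\begin{equation}\label{eq:derivs}
\begin{aligned}
\partial_i\log F_{ij}&=\theta_i'(b)+A_{ij}(b,\xi_i-\xi_j)+O(\delta),&\qquad \partial_k\log F_{ij}&=p_k(b)+O(\delta),\\
\partial_i\log F_i&=\theta_i'(b)+O(\delta),& \partial_j\log F_i&=\mu_i(b)P_{ij}(b)+O(\delta).
\end{aligned}
\end{equation}
The right-hand column follows from Step~1, since the derivatives in it are $f^\delta/F_{ij}$ and $F_{ij}/F_i$.

\emph{Step 3: the values.} Put
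\[
\hat v_i(b)=b+\frac{F_i(b\one)}{F_{ij}(b\one)+F_{ik}(b\one)} .
\]
These are the values for which the diagonal solves \eqref{eq:foc}. They are smooth and equal $3b/2$ on $[0,1]$. Comparing \eqref{eq:derivs} at $\xi=0$ with \eqref{eq:diag}, we see that $\hat v_i=v_i+O(\delta)$ in $C^1([0,T])$. To make the top values agree, set
\[
v_i^\delta(t)=\hat v_i(t)+\bigl(v_i(T)-\hat v_i(T)\bigr)\,\chi\Bigl(1+\frac{t-T}{\sqrt\delta}\Bigr).
\]
The correction is $O(\delta)$, has derivative $O(\sqrt\delta)$, and is supported in $[T-\sqrt\delta,T]$. For small $\delta$ we obtain a model satisfying (a).

\emph{Step 4: the limit.} Substitute $x=b\one+\delta\xi$ in \eqref{eq:foc}, at first with $\hat v$ as the values. Dividing by $F_{ij}(b\one)+F_{ik}(b\one)$ we get
\[
\sum_{j\ne i}P^\delta_{ij}\,\frac{F_{ij}(x)}{F_{ij}(b\one)}\,(1+\delta\xi_j')=\frac{F_i(x)}{F_i(b\one)}\cdot\frac{\hat v_i(b)-b}{\hat v_i(x_i)-b},
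\]
where $P^\delta=P+O(\delta)$ is stochastic. Integration of \eqref{eq:derivs} along the segment from $b\one$ to $x$ gives
\begin{align*}
F_{ij}(x)/F_{ij}(b\one)&=1+\delta\bigl[\theta_i'\xi_i+(\theta_j'+\beta_{ij})\xi_j+p_k\xi_k+G_{ij}(b,\xi_i-\xi_j)\bigr]+O(\delta^2),\\
F_i(x)/F_i(b\one)&=1+\delta\bigl[\theta_i'\xi_i+\mu_i\sigma_i\bigr]+O(\delta^2).
\end{align*}
The remaining quotient is $1-\delta\gamma_i\xi_i+O(\delta^2)$. As $P$ is invertible, $\xi'$ is bounded, and
\[
\sum_{j\ne i}P_{ij}\bigl[\xi_j'+(\theta_j'+\beta_{ij})\xi_j+p_k\xi_k+G_{ij}\bigr]=\mu_i\sigma_i-\gamma_i\xi_i+O(\delta).
\]
Because $P_{ij}p_k=P_{ik}p_j$, we may replace $p_k\xi_k$ by $p_k\xi_j$ in this sum. By \eqref{eq:P} the left-hand side then equals $\sigma_i'-(\gamma_i-2\mu_i)\sigma_i+\sum_jP_{ij}G_{ij}$. This is \eqref{eq:limit} with an error $O(\delta)$.

Replacing $\hat v$ by $v^\delta$ adds a bounded error on a $b$-interval of length $O(\sqrt\delta)$. The terminal condition is $\xi(T-\delta a)=a\one$. As long as $\xi$ stays bounded we have $x'=\one+O(\delta)$, so the solution is regular and remains in $Q$ as $b$ decreases. Gronwall's inequality now shows that it extends to $b_0$ and that $\xi$ differs from $\xi(\cdot\,;a)$ by $O(\sqrt\delta)$. This proves (b).
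\end{proof}

\subsection{Reversal of the order}\label{sub:reversal}

To any profile, smooth or not, we attach the linear version of \eqref{eq:limit},
\begin{equation}\label{eq:linear}
\sigma_i'=-\mu_i\sigma_i+\gamma_i(\sigma_i-\tau_i)-\sum_{j\ne i}P_{ij}\,\alpha_{ij}(\tau_i-\tau_j),\qquad \sigma=P\tau .
\end{equation}
From now on $\tau$ is its solution with $\tau(T)=\one$, equivalently $\sigma(T)=\one$. It describes the effect of lowering the maximal bid slightly.

On $(0,1]$ we have $P=\frac12(J-I)$, $\mu_i=2/b$ and $\gamma_i=3/b$. Equations \eqref{eq:limit} and \eqref{eq:linear} coincide there, and their solutions are
\begin{equation}\label{eq:bottom}
\xi(b)=b^{-2}\,\bar\xi(1)\,\one+b^7\,\xi^\perp(1).
\end{equation}
So $\tau(b)\gg0$ for small $b$ if the number
\[
D=\one\cdot\tau(1)=\one\cdot\sigma(1)
\]
is positive, and $\tau(b)\ll0$ for small $b$ if it is negative. We show that both signs occur.

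Given $\varepsilon\in(0,\frac12)$, $N>0$, $h\in(0,\frac18)$ and $\lambda\in[0,1]$, we make the following choices.
\begin{itemize}
\item On $[0,2]$, $v_i(b)=3b/2$ and all $\alpha$'s vanish.
\item On $[2,3]$ the $v_i$ are continuous and rise from $3$ to $3+\varepsilon$. The rise is linear on $[\frac94,\frac52]$ for $i=1,2$, and on $[3-\varepsilon^2,3]$ for $i=3$. Elsewhere on $[2,3]$, $v_i'=0$.
\item On $[2,3]$, $\alpha_0=N$.
\item On $[2,2+h]$, $\alpha_{31}=h^{-1}\log\frac{19}{10}$.
\item On $[2+h,2+2h]$, $\alpha_{12}=\lambda h^{-1}\log\frac{27}{10}$ and $\alpha_{21}=(1-\lambda)h^{-1}\log\frac{27}{10}$.
\end{itemize}
All unspecified values of the $\alpha_{ij}$ are zero. Then P1 and P2 hold, and $r$ does not depend on $\lambda$.

\begin{lemma}\label{lm:reversal}
If $\varepsilon$ is chosen small, then $N$ large, and then $h$ small, these functions form a profile, with $D>0$ for $\lambda=0$ and $D<0$ for $\lambda=1$. Moreover $P(T)$ can be made arbitrarily close to $\frac12(J-I)$.
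\end{lemma}

\begin{proof}
We let $h\to0$, then $N\to\infty$, then $\varepsilon\to0$.

\emph{The triangle inequalities.} We have $r(2)=\one$. On $[2,2+2h]$ the terms of \eqref{eq:r} and \eqref{eq:linear} which do not contain an $\alpha_{ij}$ contribute $O(h)$. In the limit $h\to0$, the vector $10r$ therefore moves along the two segments
\[
(10,10,10)\longrightarrow(10,19,10)\longrightarrow(10,19,27),
\]
on which the triangle inequalities are strict. It remains to consider the interval $[2,3]$ with $\alpha_{ij}=0$ and initial value $r(2+)=\frac1{10}(10,19,27)$. There
\[
(1/r_k)'=1-(N+2\mu_k-\gamma_k)/r_k .
\]
On $[2,\frac94]$ the coefficient does not depend on $k$. Hence $r(b)$ is proportional to the vector with entries $r_k(2+)/(1+c\,r_k(2+))$, for some $c=c(b)\ge0$. The function $z\mapsto z/(1+cz)$ is increasing and subadditive, so the strict triangle inequalities persist. On $[\frac94,3]$ we have $r_k/N\to1$ uniformly as $N\to\infty$, because $2\mu_k-\gamma_k$ is bounded for fixed $\varepsilon$. This proves P3, and shows that $P\to\frac12(J-I)$ uniformly on $[\frac94,3]$.

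\emph{From $b=3$ down to $b=2+$.} On $[2,\frac94]$ the $\gamma_i$ vanish, and \eqref{eq:linear} does not involve $P$. In the limit $N\to\infty$ we thus obtain, on the whole of $[2,3]$,
\[
-\sigma_i'=\mu_i\sigma_i+\gamma_i(\sigma_j+\sigma_k-2\sigma_i),\qquad \sigma(3)=\one .
\]
On an interval where $\gamma_i=0$, the function $\sigma_i$ is proportional to $v_i-b$. So
\[
\sigma_1=\sigma_2=(3+\varepsilon-b)/\varepsilon\ge1\qquad\text{on }[\tfrac52,3].
\]
On that interval $z=\sigma_3-1$ satisfies $-z'\ge(\mu_3-2\gamma_3)z$ and $z(3)=0$, so $\sigma_3\ge1$. Since $\gamma_3=0$ on $[\frac52,3-\varepsilon^2]$, we conclude that
\[
\sigma_1(\tfrac52)=\sigma_2(\tfrac52)=1+\frac1{2\varepsilon},\qquad \sigma_3(\tfrac52)\ge\frac1{2\varepsilon^2}.
\]
On $[2,\frac52]$ we have $\gamma_i=O(\varepsilon)$ and $\mu_i=(3-b)^{-1}+O(\varepsilon)$. Hence a positive multiple of $\sigma(2+)$ tends to $(0,0,1)$ as $\varepsilon\to0$.

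\emph{The two short intervals.} For $\lambda\in\{0,1\}$, a single coefficient $\alpha=\alpha_{ij}$ acts on each of them. Omitting the terms which contribute $O(h)$, we have
\[
r_k'=\alpha r_k,\qquad r_i\sigma_i'=\alpha p_j(\tau_j-\tau_i),
\]
while $r_i,r_j,\sigma_j,\sigma_k$ are constant. The derivative of the left-hand side of \eqref{eq:inverse} is then
\[
\alpha(p_i\tau_i+p_j\tau_j)-\alpha p_j(\tau_j-\tau_i)=\alpha r_k\tau_i ,
\]
and that of the right-hand side is $\alpha r_k\tau_i+2p_i\tau_i'$. So $\tau_i$ is constant too. The three constants $\tau_i,\sigma_j,\sigma_k$ determine $\sigma_i$ through \eqref{eq:inverse}. Starting from $\sigma=(0,0,1)$ and going down in $b$, we find:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
 & \lambda=1 & \lambda=0\\ \hline
\sigma\text{ at }10r=(10,19,27) & (0,0,1) & (0,0,1)\\
\text{constant on }[2+h,2+2h] & \tau_1=\frac34 & \tau_2=\frac32\\
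\sigma\text{ at }10r=(10,19,10) & (-\frac{17}{40},0,1) & (0,\frac{17}{38},1)\\
\text{constant on }[2,2+h] & \tau_3=-\frac34 & \tau_3=-\frac3{38}\\
\sigma\text{ at }10r=(10,10,10) & (-\frac{17}{40},0,\frac{13}{40}) & (0,\frac{17}{38},\frac{20}{38})\\ \hline
\one\cdot\sigma(2) & -\frac1{10} & \frac{37}{38}
\end{array}
\]
Formula \eqref{eq:bottom} is valid here on $(0,2]$, so $D=4\,\one\cdot\sigma(2)$. The limiting signs are strict, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:critical}
There is a smooth profile with $D=0$ such that, for all $b<T$ close to $T$, the numbers $\alpha_{ij}(b)$ are positive and $\tau_1(b),\tau_2(b),\tau_3(b)$ are pairwise different.
\end{proposition}

\begin{proof}
Take the profiles of Lemma~\ref{lm:reversal}. The inverse of $\frac12(J-I)$ sends $(1,2,3)$ to $(4,2,0)$, so we may assume that $P(T)^{-1}(1,2,3)$ has pairwise different entries.

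Approximate $v_i'$ in $L^1$ by a smooth positive function which has the same integral, equals $3/2$ on $[0,1]$, and takes the value $i$ at $T$. For $\lambda=0$ and $\lambda=1$, approximate the $\alpha$'s in $L^1$ by smooth nonnegative functions which vanish on $[0,1]$ and are positive at $T$, and interpolate affinely in $\lambda$. The functions $1/r_k$ and $\sigma$ solve linear equations, so on $[1,T]$ they change uniformly little. Thus P3, the signs of $D$ at $\lambda=0,1$, and the property of $P(T)$ are retained. As $D$ is continuous in $\lambda$, it vanishes for some $\lambda$, which we fix.

Let $c'=-\mu_1c$ with $c(T)=1$, and put $u=\tau-c\one$. By \eqref{eq:linear},
\[
(Pu)_i'=-(\mu_i-\mu_1)c+O(\norm u),\qquad u(T)=0 .
\]
The $\mu_i$ agree at $T$, and $\mu_i-\mu_1=\mu_1(T)^2(i-1)(T-b)+O((T-b)^2)$. Therefore
\[
u(b)=\tfrac12\mu_1(T)^2(T-b)^2\bigl(P(T)^{-1}(1,2,3)-\one\bigr)+O((T-b)^3),
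\]
which proves the assertion about $\tau$.
\end{proof}

\subsection{Oscillation about the carrying simplex}\label{sub:oscillation}

Affiliation forces each $G_{ij}$ to be concave in $u$. For the critical profile, however, two of the three pairs of bidders act on $\one\cdot\xi(1;a)$ with opposite signs. This allows us to produce a difference of concave functions of $a$.

\begin{proposition}\label{prop:oscillation}
Let $m\ge1$ and $a_n=(n+\frac12)\pi$. The profile of Proposition~\ref{prop:critical} has a modulation for which
\[
(-1)^n\,\one\cdot\xi(1;a_n)>0,\qquad n=0,1,\dots,m .
\]
\end{proposition}

\begin{proof}
Regard \eqref{eq:linear} as an equation for $\sigma$, and let $\ell$ solve the adjoint equation with $\ell(1)=\one$. Then $\ell\cdot\sigma$ is constant along solutions of \eqref{eq:linear}. In particular $\ell(T)\cdot\one=D=0$, while $\ell(T)\ne0$. Put
\[
\omega_{ij}=\ell_iP_{ij}+\ell_jP_{ji}=p_ip_j\Bigl(\frac{\ell_i}{p_ir_i}+\frac{\ell_j}{p_jr_j}\Bigr).
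\]
The three numbers $\omega_{12},\omega_{13},\omega_{23}$ have sum $\ell\cdot\one$, and they all vanish only if $\ell=0$. So at $T$ one of them is positive and another is negative. Choose a compact interval $K\subset(1,T)$ on which these two signs persist, all $\alpha_{ij}$ are positive, and the $\tau_i$ are pairwise different. Let $\psi\ge0$ be smooth, supported in $K$, with integral $1$.

Let $H_{ij}(a)=a^2$ for the chosen pair $i<j$ with $\omega_{ij}>0$, and $H_{ij}(a)=a^2+\sin a$ for the chosen pair with $\omega_{ij}<0$. Both functions are convex and vanish at $0$. For these two pairs and for $\nu>0$ put
\[
\varphi_{ij}(b,u)=-\frac{\nu\,\psi(b)}{|\omega_{ij}(b)|}\,H_{ij}\Bigl(\frac u{\tau_i(b)-\tau_j(b)}\Bigr),
\]
extended by zero for $b\notin K$. For the third pair put $\varphi_{ij}=0$.

Fix $U>1+a_m\max_{i,j}\max_{[1,T]}|\tau_i-\tau_j|$. For small $\nu$ and $|u|\le U+1$, the function $\alpha_{ij}+\partial_u\varphi_{ij}$ is nonincreasing in $u$ and takes values in $[0,\beta_{ij}]$. With $\chi$ as before, define for $i<j$
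\[
A_{ij}=\bigl(1-\chi(u+U+1)\bigr)\beta_{ij}+\chi(u+U+1)\bigl(1-\chi(u-U)\bigr)\bigl(\alpha_{ij}+\partial_u\varphi_{ij}\bigr),
\]
and $A_{ji}(b,u)=\beta_{ij}(b)-A_{ij}(b,-u)$. This is a modulation. For $|u|\le U$ it satisfies
\[
G_{ij}(b,u)=\alpha_{ij}u+\varphi_{ij}(b,u),\qquad G_{ji}(b,-u)=-\alpha_{ji}u+\varphi_{ij}(b,u).
\]

In this range \eqref{eq:limit} differs from \eqref{eq:linear} by $O(\nu)$. Hence $\xi(b;a)=a\tau(b)+O(\nu)$ uniformly for $b\in[1,T]$ and $a\in[0,a_m]$, and for small $\nu$ the differences $\xi_i-\xi_j$ do stay in $[-U,U]$. Along such a solution
\[
(\ell\cdot P\xi)'=-\sum_{i<j}\omega_{ij}\,\varphi_{ij}(b,\xi_i-\xi_j).
\]
The function $\ell\cdot P\xi$ equals $aD=0$ at $b=T$, and $\one\cdot\xi(1;a)$ at $b=1$. Therefore
\[
\one\cdot\xi(1;a)=\int_1^T\sum_{i<j}\omega_{ij}\,\varphi_{ij}\bigl(b,a(\tau_i-\tau_j)\bigr)\dd b+O(\nu^2)=\nu\sin a+O(\nu^2).
\]
It remains to take $\nu$ small.
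\end{proof}

\subsection{Back to the auction}\label{sub:back}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the profile and the modulation of Proposition~\ref{prop:oscillation}. By \eqref{eq:bottom} there is $b_0\in(0,\frac14]$ with $(-1)^n\xi(b_0;a_n)\gg0$ for $n=0,\dots,m$. Apply Proposition~\ref{prop:realise} with this $b_0$ and with $a^*=a_m$, and let
\[
y_i(a)=\log\bigl(x_i(b_0;a)/b_0\bigr),\qquad a\in[0,a_m].
\]
Fix $\delta$ so small that the solutions $x(\cdot\,;a)$ are regular, the continuous curve $y(a)$ lies in the interior of $Z$, and $(-1)^ny(a_n)\gg0$ for $n=0,\dots,m$.

The model $(f^\delta,v^\delta)$ agrees with the uniform one on $[0,1]^3$. So it is nearly uniform, and $0\in\Sigma$. By Proposition~\ref{prop:simplex}(c), the point $y(a_n)$ is high for even $n$ and low for odd $n$.

Now replace $f^\delta$ by any affiliated $f$ sufficiently close to it in $C^1(Q)$, keeping $v^\delta$ and the terminal conditions. The model remains nearly uniform. By continuous dependence the solutions $x(\cdot\,;a)$ remain regular, and $y(a)$ remains in $Z$. By Proposition~\ref{prop:simplex}(a) the points $y(a_n)$ are still alternately high and low. Hence the continuous function
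\[
a\longmapsto \bar y(a)-R\bigl(y^\perp(a)\bigr)
\]
changes sign on each of the $m$ intervals $(a_{n-1},a_n)$, and each interval contains an $a$ with $y(a)\in\Sigma$. By Proposition~\ref{prop:simplex}(b) the corresponding solution extends regularly to $(0,T-\delta a]$, with $x(0+)=0$. Lemma~\ref{lm:verify} turns it into a regular equilibrium with maximal bid $T-\delta a$.

Let $V$ be the common value of the $v_i^\delta(T)$, and measure values and bids in units of $V$. The map $t\mapsto(v_i^\delta(t_i)/V)_i$ is a coordinatewise increasing $C^\infty$ diffeomorphism of $Q$ onto $[0,1]^3$. Transport of densities under this map preserves affiliation and is a homeomorphism in the $C^1$ topology. So the normalised image $g_0$ of $f^\delta$ has the required property.

Finally, for small $c>0$ the normalisation of $g_0(w)\exp(c\sum_{i<j}w_iw_j)$ lies in the interior of $\mathcal U$, and the mixed second derivatives of its logarithm are at least $c$. Every density sufficiently close to it in $C^2$ is affiliated and belongs to $\mathcal U$.
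\end{proof}

Since polynomials are dense in $C^2([0,1]^3)$, the density can be taken to be a polynomial. The proof selects its parameters by successive limits, and gives no estimate of how much correlation is needed.

\section{Other numbers of bidders}\label{sec:other}

\subsection{Two bidders}

The definitions of Section~\ref{sec:notation} make sense for two bidders, and there the phenomenon cannot occur. This is in the line of \cite{LP,MR}. We include a proof for our setting, by a variant of Lebrun's sliding argument \cite{L06}.

\begin{proposition}
A model with two bidders has at most one regular equilibrium.
\end{proposition}

\begin{proof}
The first-order conditions are
\[
x_j'=X_j(b,x):=\frac{F_i(x)}{f(x)\,(v_i(x_i)-b)},\qquad \{i,j\}=\{1,2\}.
\]
The function $X_j$ is increasing in $b$ and, by affiliation, nonincreasing in $x_i$. Let $x$ and $\hat x$ describe regular equilibria with maximal bids $b^*$ and $b^*+c$, where $c\ge0$. If $c=0$, they solve the same terminal value problem and coincide.

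Suppose $c>0$. Then $z(b)=\hat x(b+c)$ satisfies $z'\ge X(b,z)$ and $z(b^*)=x(b^*)$. The difference $d=x-z$ therefore satisfies $-d'\ge M(b)d$ and $d(b^*)=0$, for a continuous matrix $M$ with nonnegative off-diagonal entries. So $d\ge0$ on $(0,b^*]$. Letting $b\to0$ gives $\hat x(c)\le0$, which is impossible.
\end{proof}

Thus three is the least number of bidders for which Theorem~\ref{thm:main} can hold.

\subsection{More than three bidders}

Add $1$ to all values and bids in Theorem~\ref{thm:main}. Then introduce any number of further bidders whose values are uniform on $[0,1]$ and independent of all other values, and let them bid their values. The joint density is affiliated. A bid of at most $1$ wins with probability zero. So the new bidders have no profitable deviation, and the payoffs of the original three are unchanged. Hence, if the supports are allowed to differ, the number of equilibria in continuous, strictly increasing strategies without overbidding is unbounded for every fixed number $n\ge3$ of bidders.

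\begin{thebibliography}{99}

\bibitem{CPV} S. Campo, I. Perrigne and Q. Vuong, \emph{Asymmetry in first-price auctions with affiliated private values}, J. Appl. Econometrics 18 (2003), 179--207.

\bibitem{CCCPS} M. Chen, X. Chen, H. Cui, W. Pires and J. Stockwell, \emph{On the complexity of mixed equilibria in first-price auctions with correlated priors}, arXiv:2610.07858 (2026).

\bibitem{FG} G. Fibich and N. Gavish, \emph{Asymmetric first-price auctions: a dynamical-systems approach}, Math. Oper. Res. 37 (2012), 219--243.

\bibitem{FGHK} A. Filos-Ratsikas, Y. Giannakopoulos, A. Hollender and C. Kokkalis, \emph{Equilibrium computation in first-price auctions with correlated priors}, arXiv:2506.05322 (2025).

\bibitem{GPV} E. Guerre, I. Perrigne and Q. Vuong, \emph{Optimal nonparametric estimation of first-price auctions}, Econometrica 68 (2000), 525--574.

\bibitem{H} M.W. Hirsch, \emph{Systems of differential equations which are competitive or cooperative: III. Competing species}, Nonlinearity 1 (1988), 51--71.

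\bibitem{KZ} T.R. Kaplan and S. Zamir, \emph{Multiple equilibria in asymmetric first-price auctions}, Econ. Theory Bull. 3 (2015), 65--77.

\bibitem{KR} S. Karlin and Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. 10 (1980), 467--498.

\bibitem{L99} B. Lebrun, \emph{First price auctions in the asymmetric $N$ bidder case}, Internat. Econom. Rev. 40 (1999), 125--142.

\bibitem{L06} B. Lebrun, \emph{Uniqueness of the equilibrium in first-price auctions}, Games Econom. Behav. 55 (2006), 131--151.

\bibitem{LP} A. Lizzeri and N. Persico, \emph{Uniqueness and existence of equilibrium in auctions with a reserve price}, Games Econom. Behav. 30 (2000), 83--114.

\bibitem{MMRS} R.C. Marshall, M.J. Meurer, J.-F. Richard and W. Stromquist, \emph{Numerical analysis of asymmetric first price auctions}, Games Econom. Behav. 7 (1994), 193--220.

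\bibitem{MR} E. Maskin and J. Riley, \emph{Uniqueness of equilibrium in sealed high-bid auctions}, Games Econom. Behav. 45 (2003), 395--409.

\bibitem{McA} D. McAdams, \emph{Uniqueness in symmetric first-price auctions with affiliation}, J. Econom. Theory 136 (2007), 144--166.

\bibitem{MB} J. Mierczy\'nski and S. Baigent, \emph{Existence of the carrying simplex for a retrotone map}, J. Difference Equ. Appl., doi:10.1080/10236198.2023.2285394; arXiv:2110.12991.

\bibitem{MW} P.R. Milgrom and R.J. Weber, \emph{A theory of auctions and competitive bidding}, Econometrica 50 (1982), 1089--1122.

\bibitem{RZ} P.J. Reny and S. Zamir, \emph{On the existence of pure strategy monotone equilibria in asymmetric first-price auctions}, Econometrica 72 (2004), 1105--1125.

\bibitem{SWZ} W. Shen, Z. Wang and S. Zuo, \emph{Bayesian Nash equilibrium in first-price auction with discrete value distributions}, arXiv:1906.09403 (2019).

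\end{thebibliography}

\end{document}
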